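# The sharp asymptotic count of ancient solutions of parabolic equations

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper concerns parabolic equations and systems on $\mathbb R^n\times(-\infty,0)$ whose coefficients are measurable in both space and time. We determine how fast the number of solutions of polynomial growth can increase with the degree. A system in divergence form, for a function $u$ with values in $\mathbb R^m$, is

(0.1) $$u_t=\operatorname{div}\big(A(x,t)\nabla u\big).$$

Here $A$ is a bounded measurable field of linear maps of $\mathbb R^{m\times n}$ such that, for some $0<\lambda\le\Lambda$,

(0.2) $$\langle A(P+Q),P-Q\rangle\ge\lambda|P|^2-\Lambda|Q|^2\qquad\text{for all }P,Q.$$

For symmetric $A$ this says that $\lambda I\le A\le\Lambda I$. Every bounded coercive $A$, symmetric or not, satisfies (0.2) with suitable constants. We write $K=\Lambda/\lambda$.

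For $d\ge0$, let $\mathcal P_d(A)$ be the space of weak solutions of (0.1) for which

(0.3) $$\int_{-R^2}^0\int_{B(R)}|u|^2\,dx\,dt=O(R^{n+2+2d})\qquad\text{as }R\to\infty,$$

and let $p_d(A)$ be its dimension. For a single equation, Moser's local maximum estimate shows that (0.3) is equivalent to

(0.4) $$|u(x,t)|\le C\big(1+|x|+|t|^{1/2}\big)^d.$$

The problem of estimating $p_d$ descends from Yau's questions on the dimension $h_d$ of the space of harmonic functions of growth order at most $d$. Under nonnegative Ricci curvature, Colding and Minicozzi [C-M1] proved that $h_d$ is finite. The optimal order $d^{n-1}$ was obtained in [C-M2] and by Li [L], who also treated elliptic operators with measurable coefficients. For such operators in divergence form, Li and Wang [L-W] showed that

(0.5) $$\sum_{i\le d}h_i\le K^{n-1}\frac2{n!}\big(d^n+O(d^{n-1})\big).$$

Lin and Zhang [Ln-Z] proved the bound $Cd^{n+1}$ for the heat equation under nonnegative Ricci curvature, and suggested an extension to operators with general coefficients. Colding and Minicozzi [C-M3] lowered the exponent to $n$. They used the fact that the solutions are polynomials in $t$, which gives $p_d\le h_d+h_{d-2}+\cdots$. This reduction is unavailable when the coefficients depend on $t$. On ancient mean curvature flows, finite dimensionality is due to Calle [C] and the order $d^n$ to Colding and Minicozzi [C-M4]. Gui [G] studied a related problem on a strip. None of these results gives the optimal order for (0.1).

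For the heat equation on $\mathbb R^n$ and integral $d$, the solutions are the caloric polynomials, and
$$p_d=\binom{n+d}{n}=\frac{d^n}{n!}+O(d^{n-1}).$$
This leaves two questions for general time-dependent coefficients. Is the order still $d^n$? If so, does the best leading constant tend to $1/n!$ as $K\to1$? For a symmetric scalar equation with coefficients independent of $t$, the argument of [C-M3] together with (0.5) answers both affirmatively.

We show that in general the first answer is yes and the second is no, and we find the correct constant. Our upper bound is
$$p_d(A)\le\frac m{n!}\Big(1+\frac1n\Big)^nK^{n/2}\Big(d+\frac n2\Big)^n\qquad\text{for all }d\ge0.$$
Conversely, for $n\ge2$, every $K>1$ and every large $d$, we construct a symmetric scalar equation with
$$p_d(A)\ge\frac{1-o(1)}{n!}\Big(1+\frac1n\Big)^nK^{(n-1)/2}d^n.$$
Thus the sharp constant as $K\to1$ is $(1+1/n)^n/n!$. We also prove the bound $C(d+1)^n$ for equations in nondivergence form. We do not determine the best constant in nondivergence form or for $n=1$, and for fixed $K$ our two bounds differ by the factor $\sqrt K$.

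The upper bound compares the derivative of a Gram determinant with a sum of eigenvalues, a technique from [L-W]. We apply it with a weight of Aronson's type [A], and the eigenvalues are those of a harmonic oscillator. In nondivergence form we use determining nodes, in the spirit of Foias and Temam [F-T].

The examples permute modes so that their growth rates are averaged. For harmonic functions, this idea appears in the recent counterexamples [O1], [O2] to Yau's Euclidean comparison. The exchange of two rates by small perturbations is related to Millionshchikov's rotation method [M].

## 1. Systems in divergence form

We begin with a weighted energy inequality.

LEMMA 1. *Let $u$ solve* (0.1) *for $t_1\le t\le t_2$. Let $\phi$ be locally Lipschitz, with $|\nabla\phi|\le C(1+|x|)$ and $\phi_t\ge\Lambda|\nabla\phi|^2$. If $v=e^{-\phi}u$ belongs to $L^2(\mathbb R^n\times(t_1,t_2))$, then*
$$\int|v(t_2)|^2+2\int_{t_1}^{t_2}\!\!\int\Big(\lambda|\nabla v|^2+\big(\phi_t-\Lambda|\nabla\phi|^2\big)|v|^2\Big)\le\int|v(t_1)|^2.$$

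*Proof.* Let $\zeta$ be a cutoff equal to $1$ on $B(R)$ and supported in $B(2R)$, with $|\nabla\zeta|\le2/R$. Put $\psi=\zeta e^{-\phi}$. Condition (0.2), with $P=\nabla(\psi u)$ and $Q=-u\otimes\nabla\psi$, gives
$$\langle A\nabla u,\nabla(\psi^2u)\rangle\ge\lambda|\nabla(\psi u)|^2-\Lambda|u|^2|\nabla\psi|^2.$$
For $R\ge1$ we have $|\nabla\psi|^2\le\psi^2|\nabla\phi|^2+Ce^{-2\phi}\mathbf 1_{\{|x|\ge R\}}$. Test the system with $\psi^2u$ and let $R\to\infty$. The error term tends to zero because $v\in L^2$, and Fatou's lemma applies to the left-hand side. $\square$

THEOREM 2. *If $A$ satisfies* (0.2), *then for all $d\ge0$,*
$$p_d(A)\le\frac m{n!}\Big(1+\frac1n\Big)^nK^{n/2}\Big(d+\frac n2\Big)^n.$$

*Proof.* Write $s=-t$ and take $\phi=|x|^2/(8\Lambda s)$. On an $N$-dimensional subspace $V$ of $\mathcal P_d(A)$, define the quadratic forms
$$G_s(u)=\int|v|^2dx,\qquad E_s(u)=\int\Big(\lambda|\nabla v|^2+\frac{|x|^2}{16\Lambda s^2}|v|^2\Big)dx,$$
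where $v=e^{-\phi}u(\cdot,-s)$. Summing (0.3) over dyadic annuli gives $\int_S^{2S}G_s(u)\,ds=O(S^{d+1+n/2})$. By Lemma 1, $G_s$ is nondecreasing in $s$. Hence

(1.1) $$G_s(u)=O(s^{d+n/2}).$$

The lemma also gives $G_s'\ge2E_s$ as forms, for almost every $s$.

The kernels of the forms $G_s$ decrease with $s$ and have zero intersection. So $G_s$ is positive definite for all $s$ beyond some $s_0$. For almost every such $s$, choose a $G_s$-orthonormal basis $u_1,\dots,u_N$ of $V$. With the determinant computed in a fixed basis,
$$(\ln\det G_s)'\ge2\sum_{i=1}^NE_s(u_i).$$

The operator $-\lambda\Delta+|x|^2/(16\Lambda s^2)$ on $L^2(\mathbb R^n;\mathbb R^m)$ has the eigenvalues $(|\alpha|+n/2)/(2\sqrt K s)$, where each multi-index $\alpha$ is counted $m$ times. Let $\alpha^1,\dots,\alpha^N$ correspond to the $N$ lowest. The variational principle yields
$$(\ln\det G_s)'\ge\frac1{\sqrt K\,s}\sum_{i=1}^N\Big(|\alpha^i|+\frac n2\Big).$$
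Since $\ln\det G_s$ is nondecreasing, its increments dominate the integral of its derivative. Comparing with (1.1) as $s\to\infty$, we obtain

(1.2) $$\sum_{i=1}^N\Big(|\alpha^i|+\frac n2\Big)\le\sqrt K\,N\Big(d+\frac n2\Big).$$

Let $\chi$ be the sum of the characteristic functions of the cubes $\alpha^i+[0,1)^n$. Then $0\le\chi\le m$ and $\int\chi=N$, and the left side of (1.2) equals $\int(z_1+\dots+z_n)\chi\,dz$. Among such functions on the positive orthant, this integral is least when $\chi=m$ on the simplex $\{z_1+\dots+z_n\le L\}$, where $mL^n/n!=N$. Its value there is $nNL/(n+1)$. Therefore $L\le(1+1/n)\sqrt K\,(d+n/2)$, which is the assertion. $\square$

## 2. Equations in nondivergence form

In this section, solutions are continuous and belong to $W^{2,1}_{n+1,\mathrm{loc}}$. We use the maximum principle for such solutions (see [Lb]) and the Krylov–Safonov estimate [K-S]. The latter says that if $|u|\le1$ on $B(x_0,r)\times[t-r^2,t]$, then
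$$|u(x,t)-u(x_0,t)|\le C\big(|x-x_0|/r\big)^{\theta}\qquad\text{for }x\in B(x_0,r/2),$$
where $C$ and $\theta>0$ depend only on $n,\lambda,\Lambda$.

THEOREM 3. *Let $(a^{ij}(x,t))$ be symmetric and measurable, with $\lambda I\le(a^{ij})\le\Lambda I$. The solutions of $u_t=\sum a^{ij}u_{ij}$ on $\mathbb R^n\times(-\infty,0)$ that satisfy* (0.4) *form a space of dimension at most $C(n,\lambda,\Lambda)(d+1)^n$.*

*Proof.* Set
$$W(x,s)=s^{-n/4}e^{|x|^2/(8\Lambda s)},\qquad\|u\|_s=\sup_x\frac{|u(x,-s)|}{W(x,s)}.$$
Let $h=1/(d+n)$ and $s'=(1+h)s$. With $\sigma=-t$, the function
$$\widetilde W(x,\sigma)=(s')^{-n/4}\Big(\frac{2s'}{\sigma+s'}\Big)^{n/2}\exp\frac{|x|^2}{4\Lambda(\sigma+s')}$$
is a supersolution. It equals $W$ at $\sigma=s'$ and is at most $W$ for $0<\sigma\le s'$. Since $u$ grows polynomially, the maximum principle gives

(2.1) $$|u(x,-\sigma)|\le\|u\|_{s'}\widetilde W(x,\sigma)\qquad\text{for }0<\sigma\le s'.$$

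In particular $\|u\|_s\le\|u\|_{s'}$.

We claim that there is a set of at most $M=C(n,\lambda,\Lambda)h^{-n}$ points such that

(2.2) $$\|u\|_s\le\tfrac1{16}\|u\|_{s'}\quad\text{whenever }u(\cdot,-s)\text{ vanishes on this set.}$$

A direct computation gives $\widetilde W(x,s)\le W(x,s)\exp(-h|x|^2/(24\Lambda s))$. So the required bound holds outside the ball of radius $\rho\sqrt{s/h}$, for a suitable $\rho=\rho(\Lambda)$.

Now let $x_0$ lie in that ball and put $r=\sqrt{hs}$. On $B(x_0,r)$ we have $|x|^2\le|x_0|^2+(2\rho+1)s$. Thus (2.1) shows that $|u|\le CW(x_0,s)\|u\|_{s'}$ on $B(x_0,r)\times[-s',-s]$. By the Krylov–Safonov estimate, the required bound holds at $x_0$ if $u(\cdot,-s)$ has a zero within distance $cr$, where $c=c(n,\lambda,\Lambda)$ is small. The ball has a $cr$-net of at most $Ch^{-n}$ points, which proves the claim.

Suppose that $V$ is a space of solutions of finite dimension $N\ge2M$. By (2.1), $\|\cdot\|_s$ is a norm on $V$ for all large $s$. Let $B_s$ be its unit ball, and let $F\subset V$ be the subspace defined by the vanishing conditions in (2.2). Then $\dim F\ge N/2$, and by convexity
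$$B_s\supset\tfrac12\big(B_{s'}+16(B_{s'}\cap F)\big).$$
By the Brunn–Minkowski inequality, the central section is the largest of the sections of $B_{s'}$ parallel to $F$. Fubini's theorem therefore gives
$$|B_s|\ge2^{-N}16^{\dim F}|B_{s'}|\ge2^N|B_{s'}|.$$
Along $s_i=(1+h)^is_0$, it follows that $|B_{s_i}|\le C2^{-Ni}$.

On the other hand, (0.4) gives $\|u\|_s=O(s^{(d+n)/2})$, so $|B_{s_i}|\ge ce^{-Ni/2}$. This is a contradiction for large $i$. Hence $N<2M$. $\square$

## 3. Conical operators

From now on $m=1$ and $n\ge2$. In the variables $y=x/\sqrt s$ and $\tau=-\ln s$, equation (0.1) becomes

(3.1) $$U_\tau=\operatorname{div}(A\nabla U)-\tfrac12y\cdot\nabla U.$$

Write $r=|y|$, $\hat y=y/r$ and $\gamma=e^{-r^2/4}$. We work in $\mathcal H=L^2(\gamma\,dy)$.

Let $b$ be a smooth field of positive symmetric endomorphisms of the tangent spaces of $\mathbb S^{n-1}$. Let $0=\eta_0<\eta_1\le\cdots$ be the eigenvalues of $-\operatorname{div}(b\nabla)$ on the round sphere, with orthonormal eigenfunctions $Y_k$. For $\beta>0$, define $\alpha_k(\beta)\ge0$ by
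$$\alpha_k(\beta)\big(\alpha_k(\beta)+n-2\big)=\beta\eta_k.$$

LEMMA 4. *Given $\kappa>0$ and $0<\varepsilon<1$, there is a field $b$ with $(1-\varepsilon)\kappa I<b<(1+\varepsilon)\kappa I$ for which the numbers $\alpha_k(1)$, $k\ge0$, are distinct modulo $1$.*

*Proof.* We first make the spectrum simple, by the usual genericity argument (compare [U]). Let $Y,Y'$ be orthonormal eigenfunctions for one positive eigenvalue. Suppose that for every symmetric field $c$ the form $\int\langle c\nabla\cdot,\nabla\cdot\rangle$ were a multiple of the $L^2$ product on their span. Then at each point $\nabla Y\otimes\nabla Y=\nabla Y'\otimes\nabla Y'$, and the symmetric product of $\nabla Y$ and $\nabla Y'$ vanishes. This forces $\nabla Y=0$, which is false.

So some perturbation splits the eigenvalue to first order. The fields whose first $k$ eigenvalues are simple therefore form an open dense set, and Baire's theorem gives an admissible $b$ with simple spectrum.

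For $k>l$, the function $\alpha_k(\beta)-\alpha_l(\beta)$ is now strictly increasing. It is an integer for only countably many $\beta$. Replace $b$ by $\beta b$, with $\beta$ close to $1$ and outside all these exceptional sets. $\square$

Fix such a $b$, and put $A_\beta=\hat y\otimes\hat y+\beta\,b(\hat y)$. Since $A_\beta y=y$, equation (3.1) for $A_\beta$ reads $U_\tau=-H_\beta U$. Here $H_\beta$ is the nonnegative self-adjoint operator in $\mathcal H$ with quadratic form $\int\langle A_\beta\nabla U,\nabla U\rangle\gamma$.

Separation of variables gives an orthonormal basis of eigenfunctions, indexed by *modes* $i=(k,j)$ with $k,j\ge0$. The eigenfunctions and eigenvalues are

(3.2) $$\varphi_i^\beta=c_i^\beta\,r^{\alpha_k(\beta)}L_j^{(\alpha_k(\beta)+n/2-1)}(r^2/4)\,Y_k,\qquad\mu_i^\beta=\tfrac12\alpha_k(\beta)+j,$$

where $L_j^{(a)}$ is the Laguerre polynomial. We omit $\beta$ from the notation when $\beta=1$.

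Let $I$ be a finite set of modes, all with $k\ge1$, and let $E$ be the span of the $\varphi_i$ with $i\in I$. For $\mu'>\max_I\mu_i$, let $E'$ be the span of all $\varphi_i$ with $\mu_i\le\mu'$, and let $\Pi$ be the orthogonal projection onto $E'$. Denote by $\iota$ the inclusion of $E$ in $E'$ or in $\mathcal H$.

For a small function $p\in C_c^\infty((\mathbb R^n\setminus\{0\})\times(0,1))$, let $S(p)$ be the solution operator of (3.1) from $\tau=0$ to $\tau=1$, with $A=A_1+p\,\hat y\otimes\hat y$.

LEMMA 5. *There are $0<\delta\le1/2$ and a compact set $\mathcal C$ in a finite dimensional space of such functions, with $|p|\le\varepsilon$ for $p\in\mathcal C$, having the following property. If the linear maps $Z:E\to\mathcal H$ and $W:E\to E'$ satisfy $\|Z-\iota\|\le\delta$ and $\|W-\iota\|\le2\delta$, then for some $p\in\mathcal C$,*
$$\Pi S(p)Z=e^{-H}W.$$

*Proof.* The perturbation adds $\int p\,\partial_rU\,\partial_r(\gamma U')\,dy$ to the bilinear form of $H$. This term is bounded on the form domain. Hence $S(p)$ depends smoothly on $p$, in operator norm, near $0$ in any finite dimensional space. By Duhamel's formula, the derivative at $0$ of $\langle S(p)\varphi_i,\varphi_{i'}\rangle$ is
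$$p\mapsto-e^{-\mu_{i'}}\iint p\,F_{ii'}\,dy\,d\tau,\qquad F_{ii'}=e^{(\mu_{i'}-\mu_i)\tau}\,\partial_r\varphi_i\,\partial_r(\gamma\varphi_{i'}).$$

We claim that the functions $F_{ii'}$ with $i\in I$ are linearly independent. For $i=(k,j)$ and $i'=(l,j')$, formula (3.2) gives
$$F_{ii'}=\gamma\,e^{\omega\tau}r^{\alpha_k+\alpha_l-2}P_{ii'}(r^2)\,Y_kY_l,\qquad2\omega=\alpha_l-\alpha_k+2(j'-j).$$
The polynomial $P_{ii'}$ has degree exactly $j+j'+1$, because $\alpha_k>0$. Also $Y_kY_l\not\equiv0$, by unique continuation.

If the monomial $e^{\omega\tau}r^a$ occurs in $F_{ii'}/\gamma$, then
$$a/2-\omega\equiv\alpha_k,\qquad a/2+\omega\equiv\alpha_l\pmod1.$$
By Lemma 4, the monomial determines $k$ and $l$, and then also $j'-j$. A linear relation therefore splits into relations in which these three numbers are fixed. Within each of them the polynomials $P_{ii'}$ have distinct degrees. This proves the claim.

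Thus the derivative at $0$ of $p\mapsto\Pi S(p)\iota$ maps onto $\operatorname{Hom}(E,E')$. Restrict $p$ to a finite dimensional space on which this derivative is bijective. Since $\Pi S(0)\iota=e^{-H}\iota$, the implicit function theorem, with parameters $Z$ and $W$, completes the proof. $\square$

The next lemma shows that a long stay at another value of $\beta$ acts almost diagonally on $E$.

LEMMA 6. *Fix $\beta>0$ and $q>0$, and let $X_T=e^{-TH}e^{-qTH_\beta}e^{-TH}$. For large $T$ there are a map $R_T:E\to E'$ and a diagonal map $D_T:E\to E$ such that*
$$R_T\to\iota,\qquad X_TR_TD_T^{-1}\to\iota\qquad\text{as }T\to\infty.$$
*The $i$-th entry of $D_T$ is $a_i(T)\exp(-T(2\mu_i+q\mu_i^\beta))$, where $a_i(T)$ has a finite nonzero limit.*

*Proof.* All the operators preserve the angular factor $Y_k$. We fix $k$ and index the modes by $j$ alone.

For each $J$, the matrix $(\langle\varphi_j,\varphi_l^\beta\rangle)_{j,l\le J}$ is nonsingular. Indeed, after triangular changes of basis it becomes the Gram matrix of $1,r^2,\dots,r^{2J}$ for the positive measure $r^{\alpha_k+\alpha_k(\beta)+n-1}\gamma\,dr$.

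Hence there is $f_j\in\varphi_j+\operatorname{span}\{\varphi_l:l<j\}$ which is orthogonal to $\varphi_l^\beta$ for $l<j$, and it satisfies $\langle f_j,\varphi_j^\beta\rangle\ne0$. Consequently
$$g_j(T)=e^{qT\mu_j^\beta}e^{-qTH_\beta}f_j$$
converges to a nonzero multiple of $\varphi_j^\beta$.

By the same nonsingularity, for large $T$ there are convergent coefficients $c_{lj}(T)$ such that $z_j=g_j+\sum_{l<j}c_{lj}g_l$ is orthogonal to $\varphi_l$ for all $l<j$. Moreover, $a_j(T)=\langle z_j,\varphi_j\rangle$ has a nonzero limit. Put
$$w_j=f_j+\sum_{l<j}c_{lj}e^{-qT(j-l)}f_l,\qquad R_T\varphi_j=e^{T(H-\mu_j)}w_j.$$

The function $w_j-\varphi_j$ is a bounded combination of the $\varphi_l$ with $l<j$. So $R_T\varphi_j$ lies in $E'$ and tends to $\varphi_j$. Finally, $e^{-qTH_\beta}w_j=e^{-qT\mu_j^\beta}z_j$, and therefore
$$X_TR_T\varphi_j=e^{-T(\mu_j+q\mu_j^\beta)}e^{-TH}z_j=a_j(T)\,e^{-T(2\mu_j+q\mu_j^\beta)}\big(\varphi_j+O(e^{-T})\big).\qquad\square$$

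## 4. The sharp constant

Let $p(d,K)$ be the largest value of $p_d(A)$ among symmetric scalar equations with $\Lambda/\lambda\le K$.

THEOREM 7. *For $n\ge2$ and $K>1$,*
$$\liminf_{d\to\infty}\frac{n!\,p(d,K)}{d^n}\ge\Big(1+\frac1n\Big)^nK^{(n-1)/2}.$$

*Proof.* Fix $\kappa\in(1/K,1)$ and a small $\varepsilon>0$. Take $b$ from Lemma 4 and put $\beta_\pm=1\pm\varepsilon$. We write $\alpha_k^\pm$ and $\mu_i^\pm$ for the values at $\beta_\pm$.

We shall use only the matrices $A_{\beta_\pm}$ and $A_1+p\,\hat y\otimes\hat y$ with $|p|\le\varepsilon$. For small $\varepsilon$ they have common bounds satisfying $\Lambda/\lambda\le K$ and $\Lambda\le3/2$.

*Choice of the modes.* Call two modes *linked* if $\mu^-$ and $\mu^+$ order them strictly and in opposite ways. The difference $\mu_{(k,j)}^+-\mu_{(k,j)}^-$ depends only on $k$ and tends to infinity with $k$. Choose $k_0\ge2$ so that, for $k\ge k_0$, it exceeds its value for $k=1$ by more than $2$. Then each mode $i=(k,j)$ with $k\ge k_0$ is linked to both of the modes $i'=(1,j')$ for which

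(4.1) $$\mu_i^-<\mu_{i'}^-\le\mu_i^-+2.$$

Let $\ell_k$ be the degree of the $k$-th standard spherical harmonic. For large $L$, let $I$ consist of

- the modes $(k,j)$ with $k\ge k_0$ and $\sqrt\kappa\,\ell_k+2j\le L$;
- the modes $(k_0,j)$ with $j\le L$;
- the modes $(1,j')$ attached by (4.1) to the modes of the second group.

The min-max principle gives $\eta_k\le(1+\varepsilon)\kappa\,\ell_k(\ell_k+n-2)$. Hence

(4.2) $$\alpha_k^-\le\alpha_k\le\alpha_k^+\le(1+\varepsilon)\sqrt\kappa\,(\ell_k+n).$$

Consecutive modes of the second group are linked to a common mode of the third. For large $L$, (4.2) shows that a mode of the first group has $\mu_{(k_0,0)}^-\le\mu_i^-\le L-1$, so it too is linked to a mode of the third. Thus the links make $I$ a connected graph.

There are $(2+o(1))\ell^{n-2}/(n-2)!$ independent spherical harmonics of degree $\ell$, and the last two groups have $O(L)$ elements. Therefore

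(4.3) $$N=|I|=(1+o(1))\,\kappa^{-(n-1)/2}\frac{L^n}{n!}.$$

The same count shows that the mean of $\sqrt\kappa\,\ell_k+2j$ over $I$ is $(n/(n+1)+o(1))L$. Let $\bar\mu$ be the mean of $\mu_i^+$ over $I$. By (4.2), for large $L$,

(4.4) $$2\bar\mu+1\le(1+2\varepsilon)\frac n{n+1}L.$$

Fix such an $L$. Choose $q$ so large that the numbers $\omega_i^\pm=2\mu_i+q\mu_i^\pm$ still order each linked pair of $I$ in opposite ways. Then choose $\mu'>\max_I\omega_i^+$, and take $\delta$ and $\mathcal C$ from Lemma 5.

*The basic step.* Call a map $Z:E\to\mathcal H$ a *frame* if $\|Z-\iota\|\le\delta$. Frames are injective. Let $Z$ be a frame, let $\beta$ be one of $\beta_\pm$, and let $G$ be an endomorphism of $E$ within $\delta$ of the identity. For large $T$, Lemmas 5 and 6 give $p\in\mathcal C$ with $\Pi S(p)Z=e^{-H}R_TG$.

The operator
$$\mathcal S=e^{-TH}e^{-qTH_\beta}e^{-(T-1)H}S(p)$$
is the solution operator of an equation (3.1) over a time interval of length $(q+2)T$. The norm of $e^{-(T-1)H}$ on the orthogonal complement of $E'$ is at most $e^{-\mu'(T-1)}$. Hence
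$$\mathcal SZ=X_TR_TG+O(e^{-\mu'T}).$$
By the choice of $\mu'$, we have $e^{-\mu'T}\|D_T^{-1}\|\to0$. Lemma 6 now shows that there is $T_0$, independent of $Z$, $G$ and $\beta$, such that for $T\ge T_0$,

(4.5) $$\mathcal SZ=Z'D_TG,\qquad\text{where }Z'\text{ is again a frame.}$$

We have $-\ln|\det(D_TG)|\le N\bar\mu(q+2)T+O(1)$. After increasing $T_0$, we may therefore assume that

(4.6) $$-\ln|\det(D_TG)|\le N\big(\bar\mu+\tfrac12\big)(q+2)T.$$

By (4.5), steps can be concatenated, and their matrices $D_TG$ multiply.

*Exchanging two modes.* Let $i,i'\in I$ be linked. Write $e_{ii'}(z)$ for the identity matrix with the additional entry $z$ in position $(i,i')$. Use three steps, with diagonal parts $D_1,D_2,D_3$ and with
$$G_1=e_{ii'}(\delta),\qquad G_2=D_1e_{i'i}(-1/\delta)D_1^{-1},\qquad G_3=(D_2D_1)\,e_{ii'}(\delta)\,(D_2D_1)^{-1}.$$

Because the modes are linked, the ratio of the $i$-th to the $i'$-th entry of $D_T$ can be made arbitrarily large in absolute value with one choice of $\beta$. It can be made arbitrarily small with the other. So we can choose first $D_1$ and then $D_2$ so that $G_2$ and $G_3$ are within $\delta$ of the identity.

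The matrix of the three steps together is
$$D_3D_2D_1\,e_{ii'}(\delta)\,e_{i'i}(-1/\delta)\,e_{ii'}(\delta).$$
On the span of $\varphi_i$ and $\varphi_{i'}$, the product of the last three factors is $\begin{pmatrix}0&\delta\\-1/\delta&0\end{pmatrix}$. Thus the matrix is a diagonal matrix times the transposition of $i$ and $i'$.

The transpositions along the edges of a connected graph generate the symmetric group. Hence some finite sequence of steps, of total duration $\Theta$, has a matrix $M$ which is a diagonal matrix times a cycle of length $N$. Then $M^N$ is $\pm\det M$ times the identity. With $\rho=\bar\mu+\frac12$, inequality (4.6) gives

(4.7) $$\|M^{-\nu}\|\le Ce^{\rho\nu\Theta}\qquad\text{for all integers }\nu\ge0.$$

*The ancient solutions.* Start with the frame $\iota$ at $\tau=-\nu_0\Theta$, and repeat this sequence of steps $\nu_0$ times. Now let $\nu_0\to\infty$. The set $\mathcal C$ is compact, $S(p)$ is continuous in norm, and the set of frames is weakly compact.

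A diagonal subsequence therefore yields coefficients for all $\tau\le0$ and frames $Z_\nu$ with the following property. The solution operator from time $-\nu\Theta$ to time $-(\nu-1)\Theta$ sends $Z_\nu$ to $Z_{\nu-1}M$.

For each $\xi\in E$ we obtain a solution of (3.1) with $U(-\nu\Theta)=Z_\nu M^{-\nu}\xi$. These solutions form a space of dimension $N$. The solution operators over intervals of length at most $\Theta$ are uniformly bounded, so (4.7) gives $\|U(\tau)\|\le Ce^{\rho|\tau|}$. In the original variables,

(4.8) $$\int u(x,-s)^2e^{-|x|^2/(4s)}dx\le Cs^{n/2+2\rho}\qquad\text{for }s\ge1.$$

It remains to verify (0.3). For $1\le s\le R^2$ and $c>0$, let
$$\phi=\max\Big\{\frac{|x|^2}{6s+2R^2},\ \frac{|x|^2}{8s}-c\Big\}.$$
Both functions in the maximum satisfy $\phi_t\ge\Lambda|\nabla\phi|^2$, since $\Lambda\le3/2$. By (4.8), $e^{-\phi}u$ is square integrable. At $s=R^2$, the weight $e^{-2\phi}$ is the one in (4.8).

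Apply Lemma 1 and let $c\to\infty$. The limiting weight is at least $e^{-1}$ on $B(R)$, so
$$\int_{B(R)}u(x,-s)^2dx\le CR^{n+4\rho}\qquad\text{for }1\le s\le R^2.$$
After a translation of time by $1$, this gives (0.3) with degree $2\rho=2\bar\mu+1$.

Given a large $d$, take $L=(1+1/n)d/(1+2\varepsilon)$. Then (4.3) and (4.4) show that
$$p(d,K)\ge(1+o(1))\frac{\kappa^{-(n-1)/2}}{(1+2\varepsilon)^n}\Big(1+\frac1n\Big)^n\frac{d^n}{n!}.$$
Let $d\to\infty$, then $\varepsilon\to0$, and finally $\kappa\to1/K$. $\square$

Theorems 2 and 7 together determine the constant.

COROLLARY 8. *For $n\ge2$,*
$$\lim_{K\downarrow1}\ \liminf_{d\to\infty}\frac{p(d,K)}{d^n}=\lim_{K\downarrow1}\ \limsup_{d\to\infty}\frac{p(d,K)}{d^n}=\frac1{n!}\Big(1+\frac1n\Big)^n.$$
*In particular, for every $\varepsilon>0$ and every sufficiently large $d$, there is a symmetric scalar equation with $I\le A\le(1+\varepsilon)I$ for which $p_d(A)$ is more than twice its value for the heat equation.*
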